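\documentclass{amsart}
\usepackage{geometry,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\af{\mathfrak a}
\newcommand\osp{\mathfrak{osp}}
\newcommand\slf{\mathfrak{sl}}
\newcommand\spf{\mathfrak{sp}}
\newcommand\so{\mathfrak{so}}
\newcommand\Ug{\mathcal U\mathfrak g}
\newcommand\J{\mathcal J}
\newcommand\B{\mathcal B}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\VV{\mathsf V}
\newcommand\RepOt{\underline{\operatorname{Rep}}(O_t)}
\DeclareMathOperator\str{str}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Ber{Ber}
\DeclareMathOperator\Hom{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
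\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[PBW deformations for the orthosymplectic Lie superalgebras]{PBW Deformations for the Orthosymplectic Lie Superalgebras and All Their Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the PBW deformations with relations $[u,v]=\kappa(u,v)\in\Ug$ of the smash product $SW\rtimes\Ug$, where $\g=\osp(m|2n)$ with $m,n\ge1$ and $W$ is any $\g$-module, semisimple or not. We deduce the classification of interpolating PBW deformations for every object of Deligne's category $\RepOt$ and every $t$. This extends a theorem of Flake--Mackscheidt on the exterior powers of the generating object, and corrects it for exponents greater than one. We also find the deformations which interpolation does not see: an infinite series for $\osp(2|2n)$ coming from the super Pfaffian, and sporadic examples for $\osp(3|2)$ and $\osp(2|2)$.
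\end{abstract}

\maketitle

\section{Introduction}

Given a Lie algebra or superalgebra $\g$, a module $W$, and a map $\kappa\colon\Lambda^2W\to\Ug$, one can impose the relations $[u,v]=\kappa(u,v)$ on $TW\rtimes\Ug$. For special $\kappa$, the result is a PBW deformation: its associated graded algebra is $SW\rtimes\Ug$. Etingof--Gan--Ginzburg \cite{EGG} introduced these algebras under the name of infinitesimal Hecke algebras and determined them for the natural module of $\spf_{2n}$, among other cases. Tsymbaliuk \cite{Tsy} treated the natural module of $\so_m$. In general, the PBW property amounts to a Jacobi identity for $\kappa$ (see \cite{WW}), and the problem is to solve it.

Flake--Mackscheidt \cite{FM} studied this identity in Deligne's category $\RepOt$ \cite{Del}, which specializes to all orthosymplectic supergroups. Their main theorem lists the solutions when $W$ is an exterior power of the generating object. It leaves open what happens for other modules, and whether a given $\osp(m|2n)$ has deformations which do not come from $\RepOt$.

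We answer both questions for all $m,n\ge1$. The derivatives of a solution $\kappa$ satisfy the first Bianchi identity, and this forces certain elements of $\g$ to have a very small image on $W$. We use this to bound the composition factors of $W$, and we then solve the Jacobi identity for the modules which remain. No stability assumption on $m$ and $n$ is needed.

Let $V=\kk^{m|2n}$ and $\g=\osp(V)$. We identify $\Ug$ with $S\g$ by symmetrization. The space of PBW deformation maps is then a direct sum of spaces $\J_d(W)\subset\Hom(\Lambda^2W,S^d\g)$. Exterior algebras are included, as they correspond to replacing $W$ by its parity shift $\Pi W$. If $\g$ acts trivially on $W$, every $\kappa$ with central values is a solution. In all other cases we have the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $m,n\ge1$ and $W=M\oplus Z$, where $Z$ is trivial and $M\ne0$ has no trivial direct summand.
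\begin{itemize}
\item $\J_0(W)$ is the space of invariant even skew-supersymmetric forms on $W$.
\item For $d\ge1$, the space $\J_d(M)$ is one-dimensional if $(M,d)$ occurs in Table \ref{tab}, and zero otherwise.
\item For $d\ge1$, we have $\J_d(W)=\J_d(M)$, except that $\J_1(\Pi\g\oplus Z)\cong\J_1(\Pi\g)\oplus Z_{\bar1}^*$.
\end{itemize}
\end{theorem*}

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{llll}
$M$ & $(m,n)$ & $d\ge1$ & origin\\ \hline
$V$ & all & odd, and $d<2n$ if $m=1$ & series \eqref{eq:series}\\
$\Pi V$ & all & even & series \eqref{eq:series}\\
$\g$ & all & $1$ & commutator\\
$\Pi\g$ & all & $2$ & product in $S\g$\\
$S^2_0V$ & $m\ne2n$, not $(1,1)$ & $1$ & commutator\\
$S^2V,\ S^2_0V,\ S^2V/\kk,\ S^2_0V/\kk$ & $m=2n\ge4$ & $1$ & commutator\\ \hline
$V$ & $m=2$ & even, $d\ge2n$ & super Pfaffian\\
$\Sigma$ & $(3,1)$ & $2$ & $G(3)$\\
$\Pi\g$ & $(2,1)$ & $1$ & $\mathfrak{psq}(3)$\\
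$\Pi S^2N\oplus\Pi\Lambda^2N^*$ & $(2,1)$ & $1$ & $\mathfrak{spe}(3)$\\
any $M$ satisfying $(*)$ & $(2,1)$ & $1$ & $\mathfrak{psl}(2|2)$\\ \hline
\end{tabular}
\medskip
\caption{The deformations of positive degree.}\label{tab}
\end{table}

In the table, $S^2_0V$ is the traceless part of $S^2V$, and $\Sigma$ is the $(4|4)$-dimensional module of Section \ref{sec:special}. The module $N$ is the natural module $\kk^{2|1}$ of $\osp(2|2)\cong\slf(2|1)$ or its dual. The last row refers to the condition
\begin{itemize}
\item[$(*)$] $M$ has the same non-trivial composition factors as $S^2V$, the Cartan subalgebra acts semisimply on $M$, and the total dimension of $M/M^\g$ is at most $7$.
\end{itemize}

Taking $m$ and $n$ large, we obtain the interpolating classification. As in \cite{FM}, the sign $\rho=-1$ refers to maps on $\Lambda^2W$, and $\rho=1$ to maps on $S^2W$. Let $\VV$ be the generating object of $\RepOt$. Put $\mathsf Q=S^2_0\VV$ for $t\ne0$ and $\mathsf Q=S^2\VV$ for $t=0$.

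\begin{theorem*}[Theorem \ref{thm:Deligne}]
Let $t$ be arbitrary and $W=M\oplus\one^{\oplus r}\in\RepOt$, where $M\neq0$ has no summand $\one$. The interpolating PBW deformation maps of positive degree have the following basis:
\begin{itemize}
\item one map in each degree $d$ with $(-1)^d=\rho$, if $M\cong\VV$;
\item the commutator, if $M\cong\Lambda^2\VV$ or $M\cong\mathsf Q$, and $\rho=-1$;
\item $r$ maps of degree one and one map of degree two, if $M\cong\Lambda^2\VV$ and $\rho=1$.
\end{itemize}
In all other cases there are none.
\end{theorem*}

For $W=\VV$ this is the result of \cite{FM}. For higher exterior powers it differs from the statement given there: of the family indexed by pairs of partitions in \cite{FM}, only one member satisfies the Jacobi identity. Remark \ref{rem:FM} gives a direct check of the discrepancy.

Several ingredients come from holonomy theory. Equivariant maps whose derivatives satisfy the Bianchi identity are the admissible maps of Chi--Merkulov--Schwachh\"ofer \cite{CMS}. Bounding weights by means of this identity, and using prolongations for reducible modules, are standard methods there; see \cite{Sch}, and \cite{Gal} for Riemannian supermanifolds. Most entries of Table \ref{tab} are also known objects. Those of degree one are Lie superalgebras with an involution, which Serganova \cite{Sga} classified in the simple case. The entry $\Sigma$ belongs to the minimal grading of $G(3)$, which also defines a minimal $W$-algebra \cite{KW}; our formula for it is that of Cahen--Schwachh\"ofer \cite{CS}. What is new is the completeness of the list and, as far as we know, the even series for $m=2$, which we build from Sergeev's super Pfaffian \cite{Ser}. The Lie algebras $\so_m$ and $\spf_{2n}$ have further exceptions in small rank and are not covered by the first theorem.

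\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

We work over an algebraically closed field $\kk$ of characteristic $0$. Spaces and subspaces are $\mathbb Z/2$-graded, vectors are homogeneous, and symmetric and exterior powers follow the sign rule. Explicit formulas for multilinear maps are written for even elements after extending scalars to a Grassmann algebra. Modules are finite-dimensional, except in Remark \ref{rem:infinite}.

\subsection{Roots and gradings}
Fix $m,n\ge1$. The Lie superalgebra $\g=\osp(V)\cong\Lambda^2V$ is simple. Hence it acts faithfully on every non-trivial module, and a module with only trivial composition factors is trivial.

Let $\h$ be the diagonal Cartan subalgebra and $k=\lfloor m/2\rfloor$. The weights of $V_{\bar1}$ are $\pm\delta_1,\dots,\pm\delta_n$. Those of $V_{\bar0}$ are $\pm\eps_1,\dots,\pm\eps_k$, and $0$ if $m$ is odd. The set $\Delta$ of weights of $\g$, which includes $0$, consists of the $\pm2\delta_i$ and the sums of two distinct weights of $V$. We choose root vectors $e_\alpha$ and use the form for which the $\delta_i,\eps_j$ are orthogonal with $(\delta_i,\delta_i)=1=-(\eps_j,\eps_j)$. For a vector $w\ne0$ of weight $\nu$,
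\begin{equation}\label{eq:step}
e_\alpha w=0\ \text{ and }\ (\nu,\alpha)\ne0\quad\Longrightarrow\quad e_\alpha e_{-\alpha}w\neq0 .
\end{equation}
For rational $\nu$, we write $\|\nu\|$ for the sum of the absolute values of its coordinates.

The \emph{$\delta$-degree} of a weight is its $\delta_1$-coordinate. We indicate it by a subscript, so $\g=\g_{-2}\oplus\dots\oplus\g_2$. Here $\g_2=\kk e$ and $\g_{-2}=\kk f$ for an $\slf_2$-triple $(e,h,f)$. Further, $\g_0=\kk h\oplus\g'$ with $\g'=\osp(V')$ and $V'=\kk^{m|2n-2}$, and $\g_{\pm1}\cong\Pi V'$. We write $[j]$ for the simple $\slf_2$-module of highest weight $j$, and $[-1]=0$.

For $m\ge2$, the \emph{$\eps$-degree} is the $\eps_1$-coordinate, indicated by a superscript. With the grading element $z$ and $\g''=\osp(m-2|2n)$,
\begin{equation}\label{eq:four}
\g=\g^{-1}\oplus\kk z\oplus\g''\oplus\g^1
\end{equation}
is a sum of four non-isomorphic simple modules over $\g^0=\kk z\oplus\g''$.

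In both gradings, the positive and negative parts of $\g$ are generated in degrees $\pm1$. So the top piece of a simple module consists of the vectors killed by the degree $1$ part of $\g$, and each lower piece arises from the preceding one by applying the degree $-1$ part. The same holds from the bottom. In particular:
\begin{itemize}
\item[(H)] A non-zero $\g_1$-stable subspace of $\g$ contains $e$. A non-zero $(\g^0\oplus\g^1)$-stable subspace contains $\g^1$.
\end{itemize}

\subsection{Simple modules}\label{sec:simple}
We order weights lexicographically, with the coordinates in the order $\delta_1,\dots,\delta_n,\eps_1,\dots,\eps_k$. We write $L(b|a)$ for a simple module, of either parity, with highest weight $\lambda=\sum b_i\delta_i+\sum a_j\eps_j$. By \cite{Kac}, $b$ is a partition, $a$ is dominant integral for $\so_m$ (an arbitrary scalar if $m=2$), and
\begin{equation}\label{eq:dominant}
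a\text{ has at most }b_n\text{ non-zero entries.}
\end{equation}
The longest element $w_0$ of the even Weyl group interchanges positive and negative roots. So the lowest weight is $w_0\lambda$. It equals $-\lambda$, except that $a_k$ keeps its sign if $m\equiv2\pmod4$. We will often use the following standard fact.
\begin{itemize}
\item[(G)] For simple $L,L'$, the module $L\otimes L'$ is generated by the product of a highest weight vector of $L$ and a lowest weight vector of $L'$. In either grading, it is also generated by the product of the top piece of $L$ and the bottom piece of $L'$.
\end{itemize}

For $m=1$, all modules are semisimple \cite{DH}, and $L(b)$ has the character of the simple $\so_{2n+1}$-module of highest weight $b$ \cite{RS}. If also $n=1$, then $L(b)$ has a weight basis $w_{-b},\dots,w_b$, and $e_{i\delta_1}w_j\ne0$ whenever $|i+j|\le b$ \cite{SNR}.

For $\osp(2|2)$ and $b\ge1$, the non-zero graded pieces of $L=L(b|a)$ are \cite{SNR}
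\begin{equation}\label{eq:22}
\begin{aligned}
L^a&=[b]\oplus[b-2],& L^{a+1}&\cong L^{a-1}=[b-1] &&\text{if }a\ne\pm b,\\
L^{\pm b}&=[b],& L^{\pm(b+1)}&=[b-1] &&\text{if }a=\pm b.
\end{aligned}
\end{equation}
The Casimir element acts on $L$ by $b^2-a^2$.

\subsection{The modules $Q$ and $\Sigma$}\label{sec:special}
We view $S^2V$ as the space of self-adjoint endomorphisms of $V$. Put $Q=S^2_0V$ if $m\ne2n$, and $Q=S^2_0V/\kk$ if $m=2n$. In the latter case, $S^2_0V$ and its dual $S^2V/\kk$ are indecomposable. The module $Q$ is self-dual, and it is simple unless $(m,n)=(2,1)$; see \cite{Cou}. Its highest weight is $\delta_1+\delta_2$ for $n\ge2$, and $\delta_1+\eps_1$ for $n=1$, $m\ge3$. For $\osp(1|2)$ we have $Q\cong V$, and for $\osp(2|2)$ we have $Q=L(1|1)\oplus L(1|{-1})$. The Casimir element acts on $Q$ by a non-zero multiple of $m-2n$.

A long root of $G_2$ gives the decomposition \cite{KW}
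\begin{equation}\label{eq:G3}
G(3)=\slf_2\oplus\osp(3|2)\oplus(\kk^2\otimes\Sigma).
\end{equation}
Here $\Sigma=L(1|\frac12)$. It has one-dimensional weight spaces, even for $\pm\frac32\eps_1,\pm\frac12\eps_1$ and odd for $\pm\delta_1\pm\frac12\eps_1$. The pieces $\Sigma^{\pm1/2}$ are simple $\g''$-modules.

\subsection{Invariant theory}\label{sec:FFT}
We need three published results.
\begin{itemize}
\item The commutant of $\mathfrak{gl}(N)$ on $N^{\otimes j}$ is spanned by the permutations. Moreover, $S_\mu(\kk^{r|s})=0$ if $\mu_{r+1}>s$ \cite{BR}.
\item The invariants of the supergroup $\mathrm{OSp}(V)$ in tensor powers of $V$ are spanned by products of copies of the bilinear form \cite{DLZ}. For $m=1$, the non-identity component contains $-\mathrm{id}$, so in even tensor powers these are all the $\g$-invariants.
\item If $\Gamma$ is the Gram determinant of $m$ even points of $V$, then $\Gamma^{n+1/2}$ is a $\g$-invariant polynomial, the super Pfaffian \cite{Ser,DLZ}.
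\end{itemize}

\subsection{PBW deformations}
An even linear map $\kappa\colon\Lambda^2W\to\Ug$ is a \emph{PBW deformation map} if the natural surjection
\[
SW\rtimes\Ug\longrightarrow\operatorname{gr}\big((TW\rtimes\Ug)/([u,v]-\kappa(u,v))\big)
\]
is injective, where $W$ has filtration degree $1$ and $\Ug$ has degree $0$. This holds if and only if $\kappa$ is equivariant and satisfies the Jacobi identity
\[
[\kappa(u,v),w]+[\kappa(v,w),u]+[\kappa(w,u),v]=0\quad\text{in }W\otimes\Ug;
\]
see \cite[Thm.~3.1]{WW} and \cite[Sec.~4]{FM}. The case $\rho=1$ of \cite{FM} is that of the module $\Pi W$.

\section{Linearizing the Jacobi identity}

We identify $S\g$ with $\Ug$ by symmetrization, which is equivariant. We also identify it with the polynomial functions on $\g$, using the supertrace form. A \emph{derivative} of a map $\kappa\colon\Lambda^2W\to S^d\g$, $d\ge1$, is a map $R=\partial\circ\kappa\colon\Lambda^2W\to\g$, where $\partial$ is a homogeneous constant coefficient differential operator of order $d-1$.

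\begin{lemma}\label{lem:linear}
An even equivariant map $\kappa$ is a PBW deformation map if and only if all derivatives $R$ of its components of positive degree satisfy the Bianchi identity
\begin{equation}\label{eq:Bianchi}
R(u,v)w+(-1)^{|u|(|v|+|w|)}R(v,w)u+(-1)^{|w|(|u|+|v|)}R(w,u)v=0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $D$ on $W\otimes S\g$ by $D(w\otimes x^d)=d\,xw\otimes x^{d-1}$. In the smash product, the binomial formula gives $[x^d,w]=(\exp D-1)(w\otimes x^d)$. As $D$ is locally nilpotent, $(\exp D-1)/D$ is invertible. So the Jacobi identity holds if and only if $D$ kills the cyclic sum of $w\otimes\kappa(u,v)$. This condition is homogeneous, and in degree $d$ it says that \eqref{eq:Bianchi} holds for all $\partial$.
\end{proof}

So the space of PBW deformation maps is $\bigoplus_{d\ge0}\J_d(W)$, and $\J_0(W)$ consists of the invariant forms. \emph{From now on, $d\ge1$.}

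\begin{definition}
For $\kappa\in\J_d(W)$ and vectors or subspaces $X,Y$ of $W$, let $E(X,Y)\subset\g$ be the span of $R(X,Y)$ for all derivatives $R$ of $\kappa$.
\end{definition}

This is the smallest subspace $E$ with $\kappa(X,Y)\subset S^dE$. It is stable under every subalgebra and every automorphism of $\g$ which preserves the span of $\kappa(X,Y)$.

\begin{lemma}\label{lem:E}
Let $\kappa\in\J_d(W)$ and $u,v,w\in W$.
\begin{enumerate}
\item[(a)] $E(u,v)W\subset\g u+\g v$.
\item[(b)] If $\kappa(u,w)=0$, then $R(v,u)w=(-1)^{|u||w|}R(v,w)u$ for all derivatives $R$. In particular, $E(u,v)w\subset\g u$.
\item[(c)] If $u$ is odd and $\kappa(u,u)=0$, then $\kappa(u,\g u)=0$ and $E(u,W)u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:Bianchi}. For odd $u$, equivariance gives $x\cdot\kappa(u,u)=2\kappa(xu,u)$, and \eqref{eq:Bianchi} gives $R(u,u)w+2R(w,u)u=0$.
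\end{proof}

\begin{lemma}\label{lem:Cartan}
Let $\kappa\in\J_d(W)$, and let $L,L'\subset W$ be simple submodules with $\kappa(L,L')\ne0$. Then there are $u\in L$ and $v\in L'$ of opposite weights with $E(u,v)\cap\h\ne0$.
\end{lemma}

\begin{proof}
Let $I\subset S\g$ be the ideal generated by the root vectors. Suppose that the submodule $\kappa(L,L')$ lies in $I^j$ for some $j\ge1$. For $F$ in this submodule,
\[
0\equiv e_{-\alpha}\cdot F\equiv[e_{-\alpha},e_\alpha]\,\partial F/\partial e_\alpha\pmod{I^j}.
\]
Hence all $\partial F/\partial e_\alpha$ lie in $I^j$, and $F\in I^{j+1}$. Iterating gives $\kappa(L,L')=0$, a contradiction. So $\kappa(u,v)\notin I$ for some weight vectors $u,v$. Their weights are opposite, and the $\h$-stable space $E(u,v)$ meets $\h$.
\end{proof}

\begin{lemma}\label{lem:half}
Let $m\ge2$ and $\kappa\in\J_d(W)$. Let $u,v$ be even vectors with $\g^{-1}v=0$, $\kappa(u,\g^{-1}u)=0$ and $E(u,v)\subset\g^0$. Then $2xyu=yxu$ for all $x\in E(u,v)\cap\h$ and $y\in\g^{-1}$.
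\end{lemma}

\begin{proof}
Write $x=\partial\kappa(u,v)$, where $\partial$ is even and involves only the variables in $\g^0$. Let $R=\partial\circ\kappa$. Then $R(yu,v)=\partial(y\cdot\kappa(u,v))=[y,x]$, and Lemma \ref{lem:E}(b) gives $xyu=[y,x]u$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $L=L(b|a)$ with $b=(2)$ or $b=(1,1)$, where $a=0$ unless $m=2$. Let $u$ be a highest weight vector. Grade $\g$ and $L$ by the $\delta_1$-coordinate in the first case, and by the sum of the $\delta_1$- and $\delta_2$-coordinates in the second. If $x\in\g$ satisfies $xL\subset\g u$, then $x$ has degree $2$, except that for $a=\pm b_1$ it may also have components along the vectors $e_{\delta_i\mp\eps_1}$.
\end{lemma}

\begin{proof}
Let $\mathfrak c$ be the space of all $x$ such that $xL$ lies in non-negative degrees. Since $u$ has degree $2$, it suffices to prove the claim for $x\in\mathfrak c$. The space $\mathfrak c$ is graded and stable under the non-negative part of $\g$. The degree $1$ part of $\g$ generates the positive part, so its centralizer is the degree $2$ part. Thus, if $\mathfrak c$ vanishes in a degree $i\le1$, it vanishes in all lower degrees.

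Elements of $\mathfrak c$ of degree $0$ or $1$ kill the lowest weight vector $v$, which has weight $(-b|a)$. By \eqref{eq:step}, the only root vectors of degree $1$ which can do so are the $e_{\delta_i\mp\eps_1}$, for $a=\pm b_1$. In that case $b_n\neq0$ by \eqref{eq:dominant}, so the degree $0$ part of $\g$ is $\mathfrak{gl}_n\oplus\kk z$. An element of $\mathfrak c$ of degree $0$ must commute with all $e_{\delta_i\pm\eps_1}$. Hence it is a multiple of the element $H\in\h$ with $\delta_i(H)=1$ and $\eps_1(H)=\mp1$. As $Hv=-(2+b_1)v$, it is zero.
\end{proof}

\section{A Jacobi calculus based on weights}

In this section, $L=L(b|a)$ is a non-trivial simple module with highest weight $\lambda$, and $0\ne\kappa\in\J_d(L)$. Let $u$ and $v$ be highest and lowest weight vectors, and let $j\ge1$ be the number of non-zero entries of $b$. We show that there are at most four possibilities for $\lambda$.

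Suppose that $m\ge2$ and that $a_1\ge0$ is rational. Apply $e_{\eps_1-\delta_j},\dots,e_{\eps_1-\delta_1}$ to $u$ in this order. At each step, \eqref{eq:step} applies, because $e_{\delta_i-\eps_1}$ would produce a weight greater than $\lambda$, and $b_i+a_1+j-i>0$. Hence
\begin{equation}\label{eq:top}
\lambda-\delta_1-\dots-\delta_j+j\eps_1\quad\text{is a weight of }L.
\end{equation}

\begin{lemma}\label{lem:m2}
If $m=2$, then $a=0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:Cartan} and \ref{lem:E}(a), $L$ has opposite weights $\pm\mu$, and some $0\ne H\in\h$ maps $L$ into the weight spaces for $\pm\mu+\Delta$. Since $2\mu$ is in the root lattice, its coordinate sum is even. Thus $a\in\mathbb Z$.

Suppose $a\ne0$. Using the outer automorphism $\eps_1\mapsto-\eps_1$, we may assume $a\ge1$. Let $l\ge0$ be the absolute value of the $\eps$-degree of $\mu$. Then $H$ kills $L^i$ for all $i>l+1$. The only negative root vectors which lower the $\eps$-degree are the $n$ anticommuting vectors $e_{-\delta_i-\eps_1}$. So all $\eps$-degrees are at least $a-n$, and $l\le n-a$.

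By \eqref{eq:top}, $L^{a+n}$ and $L^{a+n-1}$ are non-zero. The centre of $\mathrm{Sp}_{2n}$ acts on them by different characters, so one of them is a non-trivial $\spf_{2n}$-module. Their weights therefore span $\h^*$, and $H$ cannot kill both. Thus $a+n-1\le l+1$, which forces $a=1$ and $l=n-1$.

Now $L^{a-n}\ne0$, so $e_{-\delta_n-\eps_1}u\ne0$. The root $\delta_n+\eps_1$ is simple, and hence $(\lambda,\delta_n+\eps_1)=b_n-1\ne0$. By \eqref{eq:top}, $L^{n+1}$ is then a non-trivial $\spf_{2n}$-module, so its weights span $\h^*$. But $H$ kills it, a contradiction.
\end{proof}

\begin{lemma}\label{lem:q}
If $m\ge2$, then $a_1+j\le2$.
\end{lemma}

\begin{proof}
The $\eps$-degrees of $L$ are $-q,-q+1,\dots,q$ for some $q$; for $m=2$ this uses Lemma \ref{lem:m2}. By \eqref{eq:top}, it suffices to show $q\le2$. By (G), $E=E(L^q,L^{-q})$ is a non-zero $\g^0$-submodule of $\g$. The space $EL$ lies in the degrees $\pm q$ and $\pm(q-1)$.

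If $q>2$, these degrees do not include $q-2$ and $q-3$. But each summand in \eqref{eq:four} has a non-zero image in $L^{q-2}\oplus L^{q-3}$. This is clear for $\g^{\pm1}$ and $z$. If $\g''$ killed both pieces, then $\g^{-1}=[\g'',\g^{-1}]$ would kill $L^{q-2}$, whereas $\g^{-1}L^{q-2}=L^{q-3}\neq0$.
\end{proof}

\begin{lemma}\label{lem:p}
We have $b_1\le2$.
\end{lemma}

\begin{proof}
Suppose $p=b_1\ge3$. Put
\[
T=L_p+L_{p-1}+fL_p+eL_{-p}+L_{1-p}+L_{-p},\qquad\af=\{x\in\g:xL\subset T\}.
\]
Then $\af$ is a subalgebra, and it contains $E(L_p,L_{-p})\neq0$. It is stable under $\g_0$ and under the reflection in $2\delta_1$. If $V'$ is not simple, then $(m,n)=(2,1)$ and $a=0$, so $\af$ is also stable under the outer automorphism. It follows that $\af$ contains $h$ or a non-zero ideal of $\g'$.

\emph{Suppose $\af$ contains such an ideal.} As $\g'$ is simple, $\so_2$ or $\so_4$, the ideal contains some $0\ne H\in\h$ on which all weights of $V'$ take values in $\{0,\pm1\}$. Since $T_0=0$, the element $H$ kills $L_0$. It commutes with $e$ and $f$, so it kills all $L_{2i}$. If $p\ge4$, it also kills $L_1$, hence all of $L$, which is impossible. So $p=3$.

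Let $\xi$ be a weight of $V'$ with $\xi(H)\ne0$. At most one of $\lambda-\delta_1\pm\xi$ is a weight, as $H$ kills $L_2$. By \eqref{eq:step}, it follows that $(\lambda,\xi)=\pm3$ and that one of the two is a weight. The second fact gives $\lambda(H)=\pm1$. The first, for all such $\xi$, gives $\lambda(H)\in3\mathbb Z$, a contradiction.

\emph{Suppose $h\in\af$.} Then $L_i\subset T$ for $i\ne0$. Since $L_{p-3}\supset fL_{p-1}\ne0$ and $T_{p-3}=0$, we get $p=3$ and $L_1=fL_3$. So $[1]$ does not occur in $L$. If $n\ge2$, this contradicts the branching rule for the $\spf_4$-module of highest weight $(3,b_2)$ generated by $u$. If $n=1$ and $m\ge2$, then $u$ generates an $\osp(2|2)$-module with quotient $L(3|a_1)$. Here $0\le a_1\le1$ by Lemmas \ref{lem:m2} and \ref{lem:q}, which contradicts \eqref{eq:22}.

There remains the $\osp(1|2)$-module with basis $w_{-3},\dots,w_3$. Let $w$ be the odd one of $w_3,w_2$. No non-zero weight vector of $\g$ maps $L$ into $L_{\ge0}$, and $\g w\subset L_{\ge0}$. Hence $\kappa(w,w)=0$, and Lemma \ref{lem:E}(c) applies. If $w=w_3$, then $\kappa(w,w_{-3})\in S^d(\g_1\oplus\g_2)$ has weight $0$ and vanishes, contradicting (G). If $w=w_2$, then $\kappa(w,w_i)\in\kk e^d$. This is zero for $i<0$ by weights, and for $i\ge0$ because $w_i\in\g w$. So the radical of $\kappa$ is a non-zero submodule, and $\kappa=0$.
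\end{proof}

\begin{proposition}\label{prop:list}
Up to parity, $L$ is one of $V$, $\g$, $Q$, $\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:dominant} and Lemmas \ref{lem:m2} and \ref{lem:p}, $v$ has weight $-\lambda$. Put $T=\g u+\g v$. The $\h$-stable subalgebra $\af=\{x:xL\subset T\}$ contains $E(u,v)\ne0$. Choose an element of $O_m\times\mathrm{Sp}_{2n}$ acting on $\h$ by $-1$. Twisting by it preserves $L$ and interchanges $\kk u$ and $\kk v$, so it preserves $\af$. If $e_\alpha\in\af$, then also $[e_\alpha,e_{-\alpha}]\in\af$. Hence $\af\cap\h\ne0$, and
\begin{equation}\label{eq:span}
\text{the weights of }L/T\text{ do not span }\h^*.
\end{equation}

\emph{Let $b_1=1$.} For $m\ge2$, Lemmas \ref{lem:m2} and \ref{lem:q} and \eqref{eq:dominant} leave only the highest weights of $V$, $Q$ and $\Sigma$. For $m=1$, the character of $L$ is that of $\Lambda^j\kk^{2n+1}$. If $j\ge3$, every $\delta_i$ has multiplicity $\binom{n-1}{\lfloor(j-1)/2\rfloor}\ge2$ in $L$. Its multiplicity in $T$ is at most $1$, since $\delta_i+\lambda\notin\Delta$. This contradicts \eqref{eq:span}, so $j\le2$.

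\emph{Let $b_1=2$,} and write $\lambda=2\delta_1+\lambda'$. We assume $\lambda'\ne0$ and contradict \eqref{eq:span}. Reflecting $-\lambda$ shows that $2\delta_1-\lambda'$ is a weight. For a weight $\xi$ of $V'$, put $\nu_\xi=\delta_1-\lambda'+\xi$. By \eqref{eq:step}, this is a weight of $L$ unless $(\lambda',\xi)=-2$. As $T_1=\g_{-1}u$, it is a weight of $T$ only if $2\lambda'-\xi$ is a weight of $V'$. There are three cases.

If $\|\lambda'\|>1$, then neither $2\delta_1-\lambda'$ nor any $\nu_\xi$ is a weight of $T$. For each $\xi$, at least one of $\nu_{\pm\xi}$ is a weight of $L$. Both are for $\xi=0$ if $m$ is odd. Both are for $\xi=\eps_1$ if $m$ is even, as $0\le a_1\le1$. These weights span $\h^*$.

If $\lambda'=\delta_2$ or $\lambda'=\eps_1$, then $\nu_\xi$ is a weight of $L/T$ for all $\xi\ne\lambda'$. By Lemma \ref{lem:m2}, $V'$ has a weight other than $\pm\lambda'$, so these weights span $\h^*$.

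Otherwise $n=1$, $3\le m\le5$, and $\lambda'=\frac12(\eps_1+\dots+\eps_k)$ up to the outer automorphism. All $\nu_{-\eps_i}$ are weights of $L/T$. Apply \eqref{eq:step} to the weight \eqref{eq:top}, with $\alpha=\delta_1$ for $k=1$ and $\alpha=\delta_1-\eps_2$ for $k=2$. This shows that $3\lambda'$ is a weight of $L_0$, while $T_0$ has only the weights $\pm\lambda'$. Again we have a spanning set.
\end{proof}

\section{PBW deformations for simple modules}

We now compute $\J_d(L)$ for the modules in Proposition \ref{prop:list}.

\subsection{The natural module}
Let $W$ be $V$ or $\Pi V$. The form on $W$ is supersymmetric in the first case and skew-supersymmetric in the second. It identifies $W^*$ with $W$, and $\g$ with $\Lambda^2W$ or $S^2W$, respectively.

\begin{lemma}\label{lem:Schur}
$\J_d(W)$ is the space of even $\g$-invariants in $S_{(d+1,d+1)}W$ if $W=V$, and in $\bigoplus_{i+j=d,\ i\ge j\ge0}S_{(2i+1,2j+1)}W$ if $W=\Pi V$.
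\end{lemma}

\begin{proof}
View $\kappa$ as an element of $S^d\g\otimes\Lambda^2W\subset W^{\otimes(2d+2)}$. Then \eqref{eq:Bianchi} says that antisymmetrization over the factors $r,2d+1,2d+2$ kills $\kappa$ for every $r\le2d$. This holds on all Schur components with at most two rows. Conversely, it implies $\Omega\kappa=2d\kappa$ for the sum of transpositions
\[
\Omega=\sum_{r\le2d}\big((r,2d+1)+(r,2d+2)\big).
\]
Now $S^d\g$ is the sum of the $S_\nu W$ with $|\nu|=2d$, where $\nu$ has even columns for $W=V$ and even rows for $W=\Pi V$. The components of $S_\nu W\otimes\Lambda^2W$ arise by adding boxes in two rows $i<j$. The Jucys--Murphy elements act by contents, so $\Omega$ acts on such a component by $\nu_i+\nu_j+3-i-j$. This equals $2d$ only if $(i,j)=(1,2)$ and $\nu$ has at most two rows.
\end{proof}

\begin{lemma}\label{lem:two}
(a) For $\mu=(\mu_1,\mu_2)$, the space $(S_\mu\Pi V)^\g$ is an even line if $\mu_1=\mu_2$, and zero otherwise.

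(b) The space $(S_{(r,r)}V)^\g$ is an even line if $r$ is even and $m\ge2$, or if $r>2n$ is odd and $m=2$. It is at most one-dimensional if $r\le2n$ is even and $m=1$. It is zero in all other cases.
\end{lemma}

\begin{proof}
The polynomial functions of two even points $w_1,w_2$ of $W$ form the module $\bigoplus_\mu S_\mu W\otimes S_\mu\kk^2$. Let $\Gamma=\det((w_i,w_j))$. The case $W=V$, $m=1$ follows from Section \ref{sec:FFT}: the $\g\times SL_2$-invariants are polynomials in $\Gamma$, and $S_{(r,r)}V=0$ for $r>2n$.

In the other cases, $\dim W_{\bar0}\ge2$. At a pair of independent vectors in $W_{\bar0}$, the space $\g_{\bar1}\cong\Hom(W_{\bar0},W_{\bar1})$ yields all odd tangent directions. So an invariant function cannot have a lowest term of positive order in the odd variables, and it is determined by its restriction to $W_{\bar0}^2$. For $W=\Pi V$, classical invariant theory shows that the invariants are the polynomials in $(w_1,w_2)$, which is (a). For $W=V$, it shows that a $\g\times SL_2$-invariant of degree $2r$ is a multiple of $\Gamma^{r/2}$, where $r$ is even unless $m=2$.

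For $m=2$, the invariant $\Gamma^{1/2}$ is regular where the even parts of $w_1,w_2$ are independent. For odd $r>2n$, the function $\Gamma^{r/2}$ is a power of $\Gamma$ times the super Pfaffian, hence a polynomial. For odd $r<2n$, take orthonormal even vectors $v_1,v_2$ and put $w_1=xv_1+\eta$, $w_2=v_2$, where $\eta$ is a generic even point of $V_{\bar1}$. Then $\Gamma^{r/2}$ contains the non-zero term $\binom{r/2}{n}x^{r-2n}(\eta,\eta)^n$, so it is not a polynomial.
\end{proof}

The following series is the common form of those in \cite{EGG,Tsy,FM}. For $A\in\g$, put $G=(1-\tau A)^{-1}$ on $W$, and define
\begin{equation}\label{eq:series}
\sum_{d\ge0}\tau^d\kappa_d(u,v)(A)=\Ber_W(G)\,\big((u,Gv)-(v,Gu)\big).
\end{equation}

\begin{proposition}\label{prop:natural}
The spaces $\J_d(V)$ and $\J_d(\Pi V)$ are one-dimensional for the degrees in Table \ref{tab}, and zero otherwise. In the first two rows of the table, they are spanned by $\kappa_d$.
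\end{proposition}

\begin{proof}
By Lemmas \ref{lem:Schur} and \ref{lem:two}, it suffices to show that $\kappa_d$ is a non-zero solution in the degrees of those two rows. Extend the function $\Ber_W(G)(u,Gv)$ to $\mathfrak{gl}(W)$. Its derivatives in the directions $w(y,\cdot)$ and $y(w,\cdot)$ are $\tau\Ber_W(G)$ times
\[
(u,Gw)(y,Gv)+(y,Gw)(u,Gv)\qquad\text{and}\qquad(u,Gy)(w,Gv)+(w,Gy)(u,Gv).
\]
The first is symmetric in $v,w$, and the second in $u,w$. So both are killed by antisymmetrization in $u,v,w$, which gives \eqref{eq:Bianchi} paired with $y$.

If $\dim W_{\bar0}\ge2$, let $A$ have eigenvalues $\pm1$ on an even plane and vanish on its orthogonal complement. On this plane, \eqref{eq:series} is a non-zero multiple of $\tau(1-\tau^2)^{-2}$ for $W=V$, and of $(1-\tau^2)^{-2}$ for $W=\Pi V$. If $W=V$ and $m=1$, take $A\in\spf_{2n}$ with $A^2=1$ on $V_{\bar1}$. On $V_{\bar1}$, we get a non-zero multiple of $\tau(1-\tau^2)^{n-1}$.
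\end{proof}

\subsection{The modules $\g$ and $Q$}
Whenever $Q$ occurs in this subsection, we assume $(m,n)\ne(1,1),(2,1)$.

\begin{proposition}\label{prop:orth}
For $L=\g$ and $L=Q$, the space $\J_1(L)$ is spanned by the commutator, and $\J_d(L)=0$ for $d\ge2$.
\end{proposition}

\begin{proof}
The commutator is a solution by the Jacobi identity in $\mathfrak{gl}(V)$. Let $0\ne\kappa\in\J_d(L)$. The supertrace form on $L$ is supersymmetric and invariant. So \eqref{eq:Bianchi} implies the pair symmetry of Riemannian curvature tensors, which here reads
\[
\str\big(R(X,Y)[X',Y']\big)=\str\big(R(X',Y')[X,Y]\big).
\]
The commutators span $\g$. Hence $\kappa(X,Y)=\Phi([X,Y])$ for an injective equivariant map $\Phi\colon\g\to S^d\g$.

On $L_1\cong\Pi V'$, write $[w,w']=\omega(w,w')e$. A non-isotropic even vector of $V'$ gives an odd $w\in L_1$ with $\omega(w,w)\ne0$. Let $E=E(w,w)$, the smallest space with $\Phi(e)\in S^dE$. The Bianchi identity for $(w,w,w)$ gives $Ew=0$. For $(w,w,w')$ with $w'\in L_1$, it then gives $EL_1=0$.

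The space $E$ is $\g_{\ge0}$-stable, and $\g_0$ acts faithfully on $L_1$. So $E\cap\g_0=0$, and therefore $E\subset\g_1\oplus\g_2$. As $\Phi(e)$ has $\delta$-degree $2$, it lies in $\kk e$ or in $S^2\g_1$. The second case contradicts (H). So $d=1$ and $\Phi$ is a scalar.
\end{proof}

For the parity shifts, we view $\kappa$ as a supersymmetric map on $\g$ or $Q$. The Bianchi identity then reads $[R(X,X),X]=0$.

\begin{proposition}\label{prop:Pig}
The space $\J_2(\Pi\g)$ is spanned by the product $\g\otimes\g\to S^2\g$. For $\g=\osp(2|2)\cong\slf(2|1)$, the space $\J_1(\Pi\g)$ is spanned by the traceless part of the anticommutator. All other $\J_d(\Pi\g)$ vanish.
\end{proposition}

\begin{proof}
Both maps are solutions, as $[X,X]=0$ and $[X^2,X]=0$. Let $\kappa\in\J_d(\Pi\g)$, and let $u,v$ be the odd vectors corresponding to $e,f$. By Lemma \ref{lem:small}, $\kappa(u,u)\in\kk e^d$. By weights, it vanishes unless $d=2$. After subtracting a multiple of the product, we may assume $\kappa(u,u)=0$, and hence $\kappa(v,v)=0$.

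By Lemma \ref{lem:E}(c), $E=E(u,v)$ lies in the centralizer $\g'$ of $e$ and $f$. By Lemma \ref{lem:E}(a),
\[
[E,\g']\subset\g'\cap([\g,e]+[\g,f])=0.
\]
Thus $E=0$, and $\kappa=0$ by (G), unless $(m,n)=(2,1)$.

In that case $\kappa(u,v)=cz^d$, and $c$ determines $\kappa$. For $x=e_{\delta_1+\eps_1}$, we get $\kappa(u,xv)=\pm cd\,z^{d-1}x$. If $c\ne0$ and $d\ge2$, then $z\in E(u,xv)$. This contradicts Lemma \ref{lem:E}(a), as $-\delta_1-\eps_1$ is not a weight of $\g u+\g xv$.
\end{proof}

\begin{proposition}\label{prop:PiQ}
We have $\J_d(\Pi Q)=0$.
\end{proposition}

\begin{proof}
Let $L=\Pi Q$ and $\kappa\in\J_d(L)$.

\emph{Let $m\ge2$.} Let $u$ and $v$ span the odd lines $L^2$ and $L^{-2}$. Since $\g^1v\not\subset\g u$, (H) and Lemma \ref{lem:E}(a) give $\kappa(u,u)=0$. Likewise $\kappa(v,v)=0$. So $E(u,v)$ kills $u$ and $v$, and is an ideal of the simple algebra $\g''$. It also kills $L^0$ by Lemma \ref{lem:E}(a). As $(m,n)\ne(2,1)$, the algebra $\g''$ acts non-trivially on $L^0$. So $\kappa(u,v)=0$ and $\kappa=0$.

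\emph{Let $m=1$, $n\ge2$ and $d\ne2$.} Let $u,v$ have the weights $\pm(\delta_1+\delta_2)$. By Lemma \ref{lem:small} and weights, $\kappa(u,u)=0=\kappa(v,v)$. The vector $u$ generates a five-dimensional $\spf_4$-module of odd vectors, which contains $v$. Its ordinary symmetric square is the sum of an invariant line and the module generated by $u^2$. Hence $\kappa(u,v)$ is $\spf_4$-invariant.

The space $E=E(u,v)$ kills $u$ and $v$. By \eqref{eq:step}, its weights are orthogonal to $\delta_1+\delta_2$, so it is a trivial $\spf_4$-module. Thus $E$ is an ideal of the centralizer $\osp(1|2n-4)$ of $\spf_4$. If $E\ne0$, then $\delta_3$ is a weight of $EL\subset\g u+\g v$, which is false. So $\kappa=0$.

\emph{Let $m=1$, $n\ge2$ and $d=2$.} By Section \ref{sec:FFT},
\[
\kappa(X,X)(A)=c_1\str(XAXA)+c_2\str(X^2A^2)+c_3\str(X^2)\str(A^2).
\]
The gradient $2c_1XAX+c_2(X^2A+AX^2)+2c_3\str(X^2)A$ must commute with $X$. Let $X$ act by $\xi_i$ on the weights $\pm\delta_i$, and by $\xi_0=2(\xi_1+\dots+\xi_n)$ on $V_{\bar0}$. Taking root vectors for $A$, we get
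\[
2c_1\xi_i\xi_j+c_2(\xi_i^2+\xi_j^2)+2c_3\str(X^2)=0\quad\text{whenever }\xi_i\ne\xi_j .
\]
The choice $(\xi_0,\xi_1,\xi_2,\dots)=(2,1,0,\dots,0)$ gives $c_2=0$. The choice $(0,1,-1,0,\dots,0)$ then gives $c_3=c_1=0$.
\end{proof}

\subsection{The module $\Sigma$}

\begin{proposition}\label{prop:spin}
For $\g=\osp(3|2)$, the space $\J_2(\Sigma)$ is one-dimensional. All other $\J_d(\Sigma)$ and all $\J_d(\Pi\Sigma)$ vanish.
\end{proposition}

\begin{proof}
We write $\delta=\delta_1$ and $\eps=\eps_1$. Let $u$ have weight $\frac32\eps$, let $s\in\mathrm{Spin}_3$ represent the reflection in $\eps$, and put $v=su$. Then $sv=-u$. By (G), $\kappa$ is determined by $F=\kappa(u,v)$.

\emph{The module $\Pi\Sigma$.} Here $u$ and $v$ are odd. As in the first part of the preceding proof, $\kappa(u,u)=\kappa(v,v)=0$ and $F\in S^d\g''$. The element $s$ acts on $\g''$ by the parity automorphism, and $F$ is even. So $F=sF=\kappa(v,-u)=-F$, and $F=0$.

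\emph{Uniqueness for $\Sigma$.} Let $w$ have weight $\delta+\frac12\eps$. The weights $-\frac32\eps$ and $-\delta-\frac12\eps$ do not occur in $\g u+\g w$. But one of them occurs in the image of any non-zero element of $\h$, of any root vector in $\g^{-1}$, and of $e_{-\delta}$ and $f$. So $E(u,w)\subset\g^1+\kk e_\delta+\kk e$.

Write $r_i=e_{\eps+i\delta}$. By weights, $\kappa(u,w)$ is a linear combination of
\[
r_1r_0,\qquad e_\delta r_0^2,\qquad e_\delta r_1r_{-1},\qquad e\,r_0r_{-1}.
\]
It is killed by $e$, which excludes the last monomial. It is killed by $e_\delta$, which then excludes the second and third, because $[e_\delta,e_\delta]$ is a non-zero multiple of $e$. So $\kappa(u,w)\in\kk r_1r_0$.

It remains to show that $\kappa(u,w)=0$ implies $F=0$. Applying $\g''$ gives $\kappa(u,\Sigma^{1/2})=0$. By Lemma \ref{lem:E}(b), the $\g^0$-module $E(u,v)$ does not contain $\g^{-1}$. Being $s$-stable, it lies in $\g^0$. If it is non-zero, it contains $z$ or $h$. Apply Lemma \ref{lem:half} with $y=e_{\delta-\eps}$. For $x=z$ it gives $1=\frac32$, and for $x=h$ it gives $2=0$. Hence $F=0$.

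\emph{Existence.} We follow \cite{CS}. The bracket in \eqref{eq:G3} defines an invariant skew-supersymmetric form $\omega$ on $\Sigma$ and a map $\circ\colon S^2\Sigma\to\g$. After rescaling, the invariant form and the Jacobi identity of $G(3)$ give $(B,x\circ y)=\omega(Bx,y)$ and
\[
(x\circ y)w-(x\circ w)y=2\omega(y,w)x-\omega(x,y)w+\omega(x,w)y
\]
for $B\in\g$ and $x,y,w\in\Sigma$. Define
\[
\kappa(x,y)(A)=\omega(x,y)(A,A)+\omega(Ax,Ay).
\]
This is non-zero at $A=e_\eps$. Its gradient is $R_A(x,y)=2\omega(x,y)A+x\circ Ay-y\circ Ax$. The cyclic sum of $R_A(x,y)w$ equals that of
\[
2\omega(y,w)Ax+(Ax\circ w)y-(Ax\circ y)w=\omega(Ax,y)w-\omega(Ax,w)y .
\]
It vanishes, since $\omega(Ax,y)$ is symmetric in $x$ and $y$.
\end{proof}

\section{Classification of PBW deformations}

We pass to arbitrary modules. The only new phenomenon is a pairing between two composition factors.

\begin{definition}
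Let $P(W)$ be the \emph{prolongation} of $W$, the space of linear maps $S\colon W\to\g$ with $S(u)v=(-1)^{|u||v|}S(v)u$. Let $\B_d(L,L')$ be the space of \emph{couplings}, that is, of those $\kappa\in\J_d(L\oplus L')$ which vanish on $\Lambda^2L$ and on $\Lambda^2L'$. Let $\ell(W)$ be the number of non-trivial composition factors of $W$.
\end{definition}

If $\ell(W)=1$, the non-trivial factor is $\g W/(\g W)^\g$.

\begin{lemma}\label{lem:reduce}
(a) If $\ell(W)\ge3$, then $\J_d(W)=0$.

(b) If $\ell(W)=2$, with non-trivial factors $L,L'$, then $\J_d(W)$ embeds into $\B_d(L,L')$, and $\kappa(W^\g,W)=0$ for all $\kappa\in\J_d(W)$.

(c) If $\ell(W)=1$, with non-trivial factor $L$, and $\B_d(L,\kk)=\B_d(L,\Pi\kk)=0$, then $\J_d(W)$ embeds into $\J_d(L)$.

(d) For $L$ simple and non-trivial and $Z$ trivial, $\J_d(L\oplus Z)=\J_d(L)\oplus\B_d(L,Z)$.

The embeddings are given by passing to subquotients.
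\end{lemma}

\begin{proof}
We repeatedly use that non-trivial modules are faithful. Let $W$ be non-trivial and $S\in P(W)$. Then $S(W^\g)=0$. If $S$ vanishes on a non-trivial submodule $U$, then $S(W)U=0$, so $S=0$. Hence $P(W)$ embeds into $P(L)$ if $\ell(W)=1$. If $\ell(W)\ge2$, choose $U$ such that $U$ and $W/U$ are non-trivial. Then $S(U)$ kills $W/U$, so $S(U)=0$. Hence $P(W)=0$.

Now let $R$ be a derivative of $\kappa\in\J_d(W)$. For $\zeta\in W^\g$, we have $R(\zeta,\cdot)\in P(W)$. Further, if $R(W,U)=0$ for a non-trivial submodule $U$, then $R(W,W)U=0$, so $R=0$.

For (a) and (b), choose $U$ with $\ell(W/U)=1$. By \eqref{eq:Bianchi}, $R(U,U)$ kills $W/U$, so it is zero. Thus $R$ is determined by the induced pairing of $U$ with $W/U$. By \eqref{eq:Bianchi} again, the partial maps of this pairing lie in $P(U)$ and $P(W/U)$. The first paragraph now gives (a) and (b).

For (c), let $\zeta\in W^\g$. The map $\kappa(\zeta,\cdot)$ induces a coupling of $L$ with $\kk\zeta$, which determines it. So it is zero, and $\kappa$ induces an element of $\J_d(L)$. If this element vanishes, then $\kappa$ induces a coupling of $L$ with $W/\g W$. This is zero too, so $\kappa(W,\g W)=0$ and $\kappa=0$.

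For (d), separate \eqref{eq:Bianchi} according to the number of arguments in $Z$.
\end{proof}

\begin{proposition}\label{prop:coupling}
Let $L,L'$ be simple, with $L$ non-trivial. Then $\B_d(L,L')$ is one-dimensional if $d=1$ and $\{L,L'\}$ is one of the following pairs, and it is zero otherwise:
\begin{enumerate}
\item[(i)] $\{\Pi\g,\Pi\kk\}$;
\item[(ii)] $\{\Pi S^2N,\Pi\Lambda^2N^*\}$ for $\osp(2|2)$, with $N=L(1|{\pm1})$ of dimension $(2|1)$;
\item[(iii)] the two summands of $Q$ for $\osp(2|2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the identity of $\g$ is a coupling, since $[X,Y]+[Y,X]=0$. In (ii), use the bracket of the graded Lie superalgebra $\mathfrak{spe}(3)=\Pi S^2N\oplus\slf(N)\oplus\Pi\Lambda^2N^*$. In (iii), use the commutator.

Let $0\ne\kappa\in\B_d(L,L')$, with $L=L(b|a)$ of highest weight $\lambda$ and $L'=L(b'|a')$. Let $u,v$ be highest and lowest weight vectors of $L$, and let $v'$ be a lowest weight vector of $L'$. By (G), $\kappa$ is determined by $F=\kappa(u,v')$. By Lemma \ref{lem:E}(b),
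\begin{equation}\label{eq:coupling}
E(w,L')L\subset\g w\quad\text{for all }w\in L.
\end{equation}
For $w=u$, (H) gives $0\ne ev\in\g u$, so $\lambda-w_0\lambda-2\delta_1\in\Delta$. Together with \eqref{eq:dominant}, this shows that $b$ is $(1)$, $(2)$ or $(1,1)$, and that $a=0$ unless $m=2$ or $L\in\{\Sigma,\Pi\Sigma\}$. The last possibility is excluded by (H) and \eqref{eq:coupling} for $w\in L^{3/2}$. The same restrictions hold for $L'$ if it is non-trivial.

\emph{Case 1: $b=(2)$ or $b=(1,1)$.} We use Lemma \ref{lem:small} and its grading. The degree of $F$ is at most $2$, with equality only for trivial $L'$. If $a\ne\pm b_1$, this degree is $2d$. So $d=1$, $L'$ is trivial, and $(L,L')$ is $(\g,\kk)$ or $(\Pi\g,\Pi\kk)$. The first would require $[X,Y]=[Y,X]$, so we are in (i).

Now let $a=b_1$; the case $a=-b_1$ is symmetric. Suppose a monomial in $F$ has $r$ factors $e_{\delta_i-\eps_1}$. Then $a'=-a-r\ne0$, so $b'_n\ge1$ by \eqref{eq:dominant}. The degree of $F$ is $2d-r=2-\sum_ib'_i\le2-n$. Hence $n=d=r=1$, the modules are $L(2|2)$ and $L(1|{-3})$, and $F$ is a multiple of $e_{\delta_1-\eps_1}$. As $F$ is odd, exactly one of $u,v'$ is odd. Since $Fv'\ne0$, Lemma \ref{lem:E}(c) shows that it is $u$. This is (ii).

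From now on, we may assume $b=(1)$, and that $L'$ is trivial or $b'=(1)$.

\emph{Case 2: $(m,n)\ne(2,1)$.} We have $P(V)=0$, since a $3$-tensor which is symmetric in its first two and skew in its last two arguments vanishes. So $L=\Pi V$, and $L'$ is trivial or $\Pi V$. With $\g=S^2L$, Lemma \ref{lem:E}(b) shows that $\kappa$ is an invariant in $S^{2d+1}L$ or $S^{2d+2}L$. It vanishes by Lemma \ref{lem:two}(a).

\emph{Case 3: $(m,n)=(2,1)$.} By \eqref{eq:22} and Lemma \ref{lem:Cartan}, $L'$ is non-trivial and $(a,a')\ne\pm(1,1)$. Interchanging $L$ and $L'$ if necessary, we may assume $a\ne-1$ and $a'\ne1$. Then the top piece $L^{a+1}=\kk u_1$ and the bottom piece $(L')^{a'-1}=\kk v_1$ are lines. The element $F_1=\kappa(u_1,v_1)$ is non-zero and $\slf_2$-invariant, hence even. So $u_1$ and $v_1$ have the same parity.

We use two observations. First, for $w'\in L'$, the tensor $\kappa(\cdot,w')\in L^{\otimes d}\otimes(L^*)^{\otimes(d+1)}$ is supersymmetric in the factors $L^*$, by Lemma \ref{lem:E}(b). Second, for any space $Y$, the symmetrizers $\mathrm{sym}_j=\sum_{\sigma\in S_j}\sigma$ on $Y^{\otimes j}$ have the partial supertraces
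\begin{equation}\label{eq:ptr}
\str_1(\mathrm{sym}_{j+1})=(j+\operatorname{sdim}Y)\,\mathrm{sym}_j .
\end{equation}

Suppose $u_1,v_1$ are odd. By Lemma \ref{lem:E}(c), $F_1\in S^d\slf_2$, where $\slf_2=\slf(L_{\bar0})$. By the first observation and invariance, $F_1$ is a multiple of $\mathrm{sym}_d$ on $L_{\bar0}^{\otimes d}$. Its partial traces vanish, which contradicts \eqref{eq:ptr}.

Suppose $u_1,v_1$ are even, so that $u,v'$ are odd. If $a\ne1$, the annihilator of $u$ lies in $\h\oplus\g_1\oplus\g_2$. As $F$ has $\delta$-degree $0$, Lemma \ref{lem:E}(c) gives $F\in S^d\h$, so $a'=-a$. The same holds if $a'\ne-1$. Thus $a'=-a$ in any case.

If $a\ne1$, then $\g u_1$ misses $L^{a-1}\ne0$. So \eqref{eq:coupling} gives $E(u_1,v_1)\subset\slf_2\oplus\g^1$. Symmetrically, $E(u_1,v_1)\subset\slf_2\oplus\g^{-1}$. Hence $h\in E(u_1,v_1)\subset\g^0$, and Lemma \ref{lem:half} gives $h\g^{-1}u_1=0$, which is false.

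So $a=1$. Then $L$ has dimension $(1|2)$, $\g=\slf(L)$ and $L'=L^*$. The tensor $\kappa\in\operatorname{End}(L^{\otimes(d+1)})$ commutes with $\mathfrak{gl}(L)=\g\oplus\kk$. By Section \ref{sec:FFT} and the first observation, it is a multiple of $\mathrm{sym}_{d+1}$. Its first partial supertrace vanishes, so \eqref{eq:ptr} gives $d=1$. This is (iii).
\end{proof}

Next, we determine how trivial composition factors can be attached.

\begin{lemma}\label{lem:ext}
Let $W$ have no trivial summand and exactly one non-trivial composition factor $L$. Suppose $L$ is $V$, $\g$, $Q$ or $\Sigma$, or $L(2|{\pm2})$ for $\osp(2|2)$. Then $W\cong L$, except that for $L=Q$ and $m=2n$ it may also be $S^2_0V$, $S^2V/\kk$ or $S^2V$.
\end{lemma}

\begin{proof}
For $m=1$, all modules are semisimple. Let $m\ge2$. We first compute $H^1(\g,L)$. As $\g_{\bar0}$ acts semisimply on cochains, each class is represented by a $\g_{\bar0}$-equivariant cocycle $c$. The cocycle identity gives $c(\g_{\bar0})\subset L^\g=0$. So $c=0$ unless one of $\delta_1\pm\eps_1$ is a weight of $L$, that is, unless $L$ is $\g$ or $Q$.

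For $L=\g$, the cocycle identity shows that $c$ acts on $e_{\pm(\delta_1+\eps_1)}$ by opposite scalars. For $m\ge3$, the $\g_{\bar0}$-module $\g_{\bar1}$ is simple, so $c=0$. For $m=2$, $c$ is a multiple of the coboundary $\operatorname{ad}z$.

For $L=Q$, the Casimir element shows that $H^1=0$ unless $m=2n$. In that case $m\ge4$, as $Q$ is simple. The weight $\delta_1+\eps_1$ has multiplicity one, so $H^1(\g,Q)$ is spanned by the class of $S^2V/\kk$.

Our list of modules $L$ is closed under duality, so we also know $\operatorname{Ext}^1(L,\kk)$. As $W$ has no trivial summand, $W^\g\subset\g W$. As $\g W$ has no trivial quotient, $(W^\g)^*$ embeds into $\operatorname{Ext}^1(L,\kk)$. So $\g W$ is $L$, or $S^2_0V$ in the exceptional case. Finally, $W/\g W$ embeds into $H^1(\g,\g W)$, which embeds into $H^1(\g,L)$ because $H^1(\g,\kk)=0$. So $W$ is $\g W$ or, in the exceptional case, the unique non-split extension of $\kk$ by $\g W$.
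\end{proof}

\begin{lemma}\label{lem:psl}
Let $\g=\osp(2|2)$, and let the non-trivial composition factors of $W$ be the summands $L_\pm=L(1|{\pm1})$ of $Q$. Then $\J_1(W)\ne0$ if and only if $W$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $W^i$, $|i|\le2$, be the generalized eigenspaces of $z$. Then $W^{\pm2}$ are lines, $\slf_2$ kills $W^0$, and there are $\g^0$-isomorphisms $\iota\colon\g^{\pm1}\to W^{\pm1}$. The action between $W^{\pm1}$ and $W^{\pm2}$ is that of $L_\pm$. Let $\langle x,y\rangle$ be the $z$-component of $[x,y]$. By Schur's lemma, there are $\phi_\pm\in(W^0)^*$ and $\zeta_\pm\in W^0$ such that
\[
x\eta=\phi_\pm(\eta)\iota(x),\qquad y\,\iota(x)=\langle x,y\rangle\zeta_\pm\qquad(x\in\g^{\pm1},\ y\in\g^{\mp1},\ \eta\in W^0).
\]
The relation $x^2=0$ on $W^{\mp1}$ gives $\phi_\pm(\zeta_\mp)=0$. Comparing $xy+yx$ on $W^{\pm1}$ with its value in $L_\pm$ gives $\phi_\pm(\zeta_\pm)=0$. Computing $xy+yx$ on $W^0$ gives $z|_{W^0}=\zeta_+\phi_++\zeta_-\phi_-$. So these data determine $W$. As $W^\g=\ker\phi_+\cap\ker\phi_-$, condition $(*)$ says that $zW^0=0$ and that $\phi_+,\phi_-$ are linearly dependent.

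Let $0\ne\kappa\in\J_1(W)$. By Lemma \ref{lem:reduce}(b) and (G), $\kappa(W^1,W^{-1})$ and $\kappa(W^2,W^{-2})$ are non-zero. By equivariance,
\[
\kappa(W^2,W^{-2})=\kk z,\qquad\kappa(W^0,W^0)\subset\kk z,\qquad\kappa(W^{\pm2},W^0)=0.
\]
The Bianchi identity on $(W^2,W^{-2},W^0)$ gives $zW^0=0$. On $(W^0,W^0,W^2)$ it gives $\kappa(W^0,W^0)=0$. If $\phi_\pm$ were independent, we could choose dual vectors $\eta_\pm\in W^0$. For all $x\in\g^1$ and $y\in\g^{-1}$, we would get $0=xy\cdot\kappa(\eta_+,\eta_-)=\kappa(\iota x,\iota y)$, a contradiction. So $(*)$ holds.

Conversely, assume $(*)$. If $\phi_\pm=0$, pull back the commutator from $W/W^0=Q$. The left side of \eqref{eq:Bianchi} is then an equivariant map $\Lambda^3Q\to W^0$. It vanishes, because $\Lambda^3L_\pm$ has no weight $0$, and the simple module $\Lambda^2L_\pm=L(2|{\pm2})$ is not dual to $L_\mp$.

Otherwise, we may assume $\phi_+\ne0$. Then $\phi_-=c\phi_+$ and $\zeta_+=-c\zeta_-$ for some $c\in\kk$. After removing a trivial summand, $W^0=\kk\eta+\kk\zeta_-$ with $\phi_+(\eta)=1$. Let $M_c$ be given by these data with $\dim W^0=2$, so that $W$ is $M_c$ or $M_c/\kk\zeta_-$.

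The module $S^2V$ is of the form $M_c$ by Section \ref{sec:special}, with $c\ne0$ because it is stable under the outer automorphism. Rescaling $\iota$ shows that $M_c\cong S^2V$ for all $c\ne0$. So $\J_1(M_c)\ne0$ for $c\ne0$. This space is the kernel of a matrix depending polynomially on $c$, and hence $\J_1(M_0)\ne0$ as well. By Lemma \ref{lem:reduce}(b), the solutions descend to $M_c/\kk\zeta_-$.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $m,n\ge1$ and $W=M\oplus Z$, where $Z$ is trivial and $M\ne0$ has no trivial summand. Let $d\ge1$. Then $\J_d(M)$ is one-dimensional if $(M,d)$ occurs in Table \ref{tab}, and zero otherwise. Extension by zero gives $\J_d(W)=\J_d(M)$, except that $\J_1(\Pi\g\oplus Z)\cong\J_1(\Pi\g)\oplus Z_{\bar1}^*$.
\end{theorem}

\begin{proof}
Non-zero solutions for the entries of the table have been constructed above; the commutator is defined on all four modules in the sixth row. Conversely, suppose $\J_d(W)\ne0$. By Lemma \ref{lem:reduce}(a), $\ell(W)\le2$.

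Let $\ell(W)=1$, with non-trivial factor $L$. If $L=\Pi\g$, then $M=L$ by Lemma \ref{lem:ext}. The claim follows from Lemma \ref{lem:reduce}(d) and Propositions \ref{prop:Pig} and \ref{prop:coupling}. Otherwise, $\J_d(W)$ embeds into $\J_d(L)$ by Proposition \ref{prop:coupling} and Lemma \ref{lem:reduce}(c). Proposition \ref{prop:list} and Propositions \ref{prop:natural}--\ref{prop:spin} show that $\J_d(L)$ is a line and that $(L,d)$ is in the table. By Lemma \ref{lem:ext}, so is $(M,d)$.

Let $\ell(W)=2$. By Lemma \ref{lem:reduce}(b) and Proposition \ref{prop:coupling}, we have $\g=\osp(2|2)$, $d=1$ and $\dim\J_1(W)=1$. In case (ii) of that proposition, the Casimir element splits off the factor $L(1|{\mp3})$, and Lemma \ref{lem:ext} splits off $L(2|{\pm2})$. In case (iii), Lemma \ref{lem:psl} applies.
\end{proof}

\begin{remark}\label{rem:infinite}
The theorem also holds for infinite-dimensional $W$. If $\J_d(W)\ne0$, then some non-zero element of $\g$ has finite rank on $W$, by Lemma \ref{lem:E}(a). Such elements form an ideal, so all elements have finite rank. Hence $\g W$ has finite dimension and $W^\g$ has finite codimension. Thus $W$ is the direct sum of a finite-dimensional module and a trivial one.
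\end{remark}

\section{Interpolating PBW deformations}

The category $\RepOt$ is the additive and idempotent completion of the Brauer category with loop value $t\in\kk$. Its generating object $\VV$ is the universal symmetrically self-dual object of dimension $t$, and the category is semisimple for $t\notin\mathbb Z$ \cite[Sec.~9]{Del}. It has the Krull--Schmidt property. Every indecomposable object is the image of an idempotent on some $\VV^{\otimes e}$ which is non-zero modulo the diagrams with caps; see \cite{CH}. For $e\le2$, these objects are $\one$, $\VV$, $\Lambda^2\VV$ and $\mathsf Q$.

The Lie algebra $\Lambda^2\VV$ acts on every object $W$. Following \cite{FM}, an \emph{interpolating PBW deformation map} is a morphism to its enveloping algebra which satisfies the Jacobi identity. Its source is $\Lambda^2W$ for $\rho=-1$ and $S^2W$ for $\rho=1$. The proof of Lemma \ref{lem:linear} applies in this setting: the Jacobi identity is equivalent to its linearization by $D$. So these maps form a graded space $\bigoplus_d\J^\rho_d(W)$, and there is no condition in degree $0$.

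\begin{theorem}\label{thm:Deligne}
Let $t\in\kk$ and $W=M\oplus\one^{\oplus r}\in\RepOt$, where $M\ne0$ has no summand $\one$. For $d\ge1$,
\[
\dim\J^\rho_d(W)=\begin{cases}
1&\text{if }M\cong\VV,\ (-1)^d=\rho,\\
1&\text{if }M\cong\Lambda^2\VV\text{ or }M\cong\mathsf Q,\ \rho=-1,\ d=1,\\
r&\text{if }M\cong\Lambda^2\VV,\ \rho=1,\ d=1,\\
1&\text{if }M\cong\Lambda^2\VV,\ \rho=1,\ d=2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Consider the maps \eqref{eq:series}, the commutators on $\Lambda^2V$ and $S^2V$, the product, and the coupling (i). Each is a linear combination of Brauer diagrams with coefficients independent of $m,n$. Forming the linearized Jacobi identity creates no closed loops. So the result is again such a combination. It vanishes on $\kk^{m|2n}$ for all $m,n\ge1$, and is therefore zero. Restricting from $S^2\VV$ to $\mathsf Q$, we obtain the lower bounds for all $t$.

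For the upper bounds, fix $W$ and $d$, and let $m,n$ be large. We define a linear functor $F$ from $\RepOt$ to $\g$-modules. If $t\in\mathbb Z$, choose $m-2n=t$ and let $F$ be the specialization $\VV\mapsto V$. If $t\notin\mathbb Z$, choose $m=2n+1$ and let $\mathcal D$ be the semisimple category $\underline{\operatorname{Rep}}(O_{t-1})$, with generator $\VV'$. Send $\VV$ to $V\oplus\VV'$, a $\g$-module in $\operatorname{SVec}\boxtimes\mathcal D$, and let $F$ take the multiplicity space of the unit object of $\mathcal D$. In both cases,
\[
F(\one)=\kk,\qquad F(\VV)=V,\qquad F(\Lambda^2\VV)=\g,\qquad F(\mathsf Q)\cong S^2_0V\text{ or }S^2V.
\]

Let $\kappa\in\J^\rho_d(W)$. Its component $F(W)^{\otimes2}\to S^d\g$ satisfies the Jacobi identity. For $t\notin\mathbb Z$, this holds because the complement $(V\otimes\VV')\oplus\Lambda^2\VV'$ of $\g$ contains no unit object, so its action has no component from $F(W)$ to $F(W)$.

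This component determines $\kappa$. Indeed, write $W$ as a summand of a sum of tensor powers of $\VV$, and extend $\kappa$ by zero to a combination of diagrams. The evaluation of these diagrams on $V$ factors through the component, and Brauer diagrams of a given size are linearly independent on $\kk^m$ for large $m$. So $\J^\rho_d(W)$ embeds into $\J_d(F(W))$ for $\rho=-1$, and into $\J_d(\Pi F(W))$ for $\rho=1$.

The weight space of $F(\VV^{\otimes e})$ for $\eps_1+\dots+\eps_e$ is the regular representation of $S_e$, and diagrams with caps kill it. So an indecomposable summand of $W$ belonging to the exponent $e$ contributes this weight to $F(W)$. If $\J^\rho_d(W)\ne0$, Theorem \ref{thm:main} forces $e\le2$ for all summands. The same theorem and the displayed values of $F$ now give the upper bounds.
\end{proof}

We finish by comparing with the case considered in \cite{FM}.

\begin{corollary}
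For $W=\Lambda^e\VV$, a basis of the interpolating PBW deformation maps consists of:
\begin{itemize}
\item the maps $\kappa_d$ with $d\ge0$ and $(-1)^d=\rho$, if $e=1$;
\item the Lie bracket, if $e=2$ and $\rho=-1$;
\item the invariant form and the product, if $e=2$ and $\rho=1$;
\item the invariant form, if $e\ge3$ and $\rho=1$.
\end{itemize}
There are none for $e\ge3$ and $\rho=-1$. For $e\ge3$ and all $m,n\ge1$, the $\osp(m|2n)$-modules $\Lambda^eV$ and $\Pi\Lambda^eV$ have no deformation maps of positive degree.
\end{corollary}

\begin{proof}
The space $\Hom(\Lambda^e\VV\otimes\Lambda^e\VV,\one)$ is spanned by a symmetric form, and Theorem \ref{thm:Deligne} gives the positive degrees. The last claim follows from Theorem \ref{thm:main}, as $e\delta_1$ is a weight of $\Lambda^eV$.
\end{proof}

\begin{remark}\label{rem:FM}
The main theorem of \cite{FM} omits the invariant forms for $e\ge3$. For even $e$, it also lists a family indexed by pairs of partitions $(\mu,\nu)$. By the corollary, only the member with $e=2$, $\rho=1$ and $\mu=\nu=(1)$ is a non-zero solution; it is the product. The discrepancy comes from the terms attached to loops of the pseudographs, which are taken to cancel in \cite[Sec.~5]{FM}.

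For a direct check, let $e=2$, $\rho=1$ and $\mu=\nu=(3)$. Up to a scalar, this member is $\kappa(X,X)(A)=\tr(A^3X)^2$. On $\so_3$ it equals $\frac14\tr(A^2)^2\tr(AX)^2$, with gradient
\[
\tr(A^2)\tr(AX)^2A+\tfrac12\tr(A^2)^2\tr(AX)X.
\]
For general $A$ and $X$, this does not commute with $X$, so the Jacobi identity fails.
\end{remark}

\end{document}
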